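\documentclass[12pt]{elsarticle}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\spn{\operatorname{span}}
\def\eop{\unskip\nobreak\hfil\penalty50\hskip2em\hbox{}\nobreak
\hfill\mbox{$\Box $}\par}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\begin{frontmatter}
\title{A short proof of the three-term recurrence relation in the unified construction of the hypergeometric and basic hypergeometric orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Verde-Star's theorem on the polynomial eigenfunctions $u_n$ of an operator that is bidiagonal in a Newton basis. The nodes and the eigenvalues belong to the space $\cS$ of solutions of $s_{k+3}=z(s_{k+2}-s_{k+1})+s_k$, and the theorem says exactly when the $u_n$ satisfy a three-term recurrence relation.

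We show that, after a rescaling of the Newton basis, the span of $u_{n-1},u_n,u_{n+1}$ is the space $\cS$ itself. This follows from the fact that $\cS$ is closed under Casoratians and from the eigenvalues of a triangular matrix of order three. The necessity and the sufficiency of Verde-Star's conditions are then read off from the coefficients of $t\,u_n(t)$. No sums have to be evaluated, and all values of $z$ are treated together.
\end{abstract}
\end{frontmatter}

\section{Introduction}
The families in the Askey and $q$-Askey schemes \cite{KLS}, apart from the Hermite and continuous $q$-Hermite polynomials, are obtained in \cite{Uni} from a single construction that uses three linearly recurrent sequences. The construction rests on Theorem 6.1 of \cite{Uni}, which characterizes the cases in which the resulting polynomials satisfy a three-term recurrence relation. That theorem is the basis of the classifications of Koornwinder \cite{K1}, \cite{K3} and Verde-Star \cite{Class}. In this paper we prove it by an elementary argument in a vector space of dimension three.

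The original proof \cite[Section 10]{Uni} inverts the matrix of coefficients of the polynomials and writes each entry of the recurrence matrix as a sum. The sums are shown to vanish by means of a divisibility lemma, whose proof uses Newton interpolation and the separate study of several ranges of the indices. Earlier, Vinet and Zhedanov \cite{VZ} had solved the first equations of a system of orthogonality conditions on each classical grid, and had identified the solutions with known orthogonal families.

The shortest previous approach that we know comes from the theory of Leonard pairs. Terwilliger \cite{T1}, \cite{T2} treats the finite-dimensional problem, with distinct nodes, by showing that two bidiagonal matrices satisfy the so-called tridiagonal relations. These are related to the defining relations of Zhedanov's algebra \cite{Zh}, which is connected with the sequences of \cite{Uni} in \cite{K2}. We compare that approach with ours in Section 7.

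Our proof is self-contained, but three of its ingredients are borrowed. The auxiliary sequence $d_k$ in (2.7) is taken from \cite{Uni}. The second-order description of the recurrent sequences in Section 3 is standard and is used in \cite{T1}. Extracting a common factor from the terms of neighboring hypergeometric polynomials is a classical device, found in Fasenmyer's method \cite{Fas}. The step that we have not found in the literature is Theorem 4.1, together with its derivation from Lemma 3.1.

\section{Main steps in the proof}
Let $z$ be a complex number and let $h_k$ and $x_k$ be solutions of
$$ s_{k+3}=z(s_{k+2}-s_{k+1})+s_k. \eqno(2.1)$$
We assume throughout that $h_0,h_1,h_2,\ldots$ are pairwise distinct. The $x_k$ may be repeated. Let $g_k$, for $k\ge0$, be a sequence with $g_0=0$. In the main theorem it is a solution of
$$ s_{k+5}=(z^2-z-1)\bigl(s_{k+4}-s_{k+1}-(z-1)(s_{k+3}-s_{k+2})\bigr)+s_k. \eqno(2.2)$$

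Put $v_0=1$ and $v_{k+1}(t)=(t-x_k)v_k(t)$, and define a linear operator on polynomials by $\cD v_0=h_0v_0$ and $\cD v_k=h_kv_k+g_kv_{k-1}$ for $k\ge1$. It is triangular with distinct diagonal entries. Hence its eigenspace for $h_n$ is spanned by a monic polynomial $u_n$ of degree $n$, and comparing coefficients in $\cD u_n=h_nu_n$ gives
$$ u_n=\sum_{k=0}^n \Bigl(\,\prod_{j=k}^{n-1}\frac{g_{j+1}}{h_n-h_j}\Bigr)v_k. \eqno(2.3)$$
The matrix $L$ of multiplication by $t$ is defined by
$$ t\,u_n=\sum_{k} L_{n,k}\,u_k,\qquad n\ge0. \eqno(2.4)$$
Since $L_{n,k}=0$ for $k>n+1$, this matrix is tridiagonal if and only if $t\,u_n$ is in $\spn\{u_{n-1},u_n,u_{n+1}\}$ for every $n\ge2$.

The following is Theorem 6.1 of \cite{Uni}, with the standing hypotheses of that paper written out, and with a last sentence that covers the finite families.

\begin{theorem}
Let $h_k$ and $x_k$ be as above, and let $g_k$ satisfy (2.2), with $g_0=0$ and $g_k\ne0$ for $k\ge1$. Then $L$ is tridiagonal if and only if
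$$ g_3=z\bigl((x_1-x_0)h_0+(x_0-x_2)h_1+(x_2-x_1)h_2-g_1+g_2\bigr) \eqno(2.5)$$
and
$$\begin{aligned}
g_4=(z-1)\bigl(&z(x_2-x_0)h_0+z(z+1)(x_1-x_2)h_1\\
&-z(z(x_1-x_2)-x_0+x_1)h_2-(z+1)g_1+zg_2\bigr).
\end{aligned}\eqno(2.6)$$
These conditions remain sufficient if the $g_k$ are allowed to vanish.
\end{theorem}

We will work with the sequence
$$ d_0=0,\qquad d_k=g_k-x_{k-1}(h_k-h_0),\quad k\ge1. \eqno(2.7)$$

In Section 3 we prove a lemma about the solutions of (2.1). In Section 4 we use it to identify the space of solutions with the span of $u_{n-1},u_n,u_{n+1}$. In Section 5 we deduce that $L$ is tridiagonal exactly when $d_k$ satisfies (2.1). In Section 6 we rewrite this condition as (2.5) and (2.6).

\section{Preliminary material}
Equation (2.1) can be solved forwards and backwards, so we regard its solutions as sequences indexed by all the integers. They form a vector space $\cS$ of dimension three, on which any three consecutive terms are coordinates. This space contains the constants and is invariant under shifts of the index.

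Define $(\Lambda s)_k=s_{k+1}-(z-1)s_k+s_{k-1}$. Equation (2.1) is the same as $(\Lambda s)_{k+2}=(\Lambda s)_{k+1}$. Therefore $s$ is in $\cS$ if and only if $\Lambda s$ is constant.

\begin{lemma}
If $a$ and $b$ are in $\cS$, so is their Casoratian $y_k=a_{k+1}b_k-a_kb_{k+1}$.
\end{lemma}

{\it Proof:} Let $\alpha=\Lambda a$ and $\beta=\Lambda b$, which are constants. We have
$$ y_k-y_{k-1}=(a_{k+1}+a_{k-1})b_k-a_k(b_{k+1}+b_{k-1})=\alpha b_k-\beta a_k. \eqno(3.1)$$
Applying $\Lambda$ we get $(\Lambda y)_k-(\Lambda y)_{k-1}=\alpha\beta-\beta\alpha=0$. \eop

\medskip
Since $a$ and $b$ may be shifted independently, the lemma says that the class modulo $\cS$ of the sequence $k\mapsto a_{k+i}\,b_{k+j}$ depends only on $i+j$.

\section{The span of three consecutive eigenfunctions}
In this section and the next one we fix $n\ge2$ and suppose that $g_1,\ldots,g_{n+1}$ are nonzero. We do not assume (2.2). Put $e_k=h_n-h_{k-1}$, and define
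$$ \pi_k=\prod_{j=0}^{k-1}\frac{e_j}{g_{j+1}},\qquad\qquad \Phi s=\sum_{k=0}^{n+1}\pi_ks_kv_k, \eqno(4.1)$$
where $0\le k\le n+1$ and $s$ is any sequence. Since $e_{n+1}=0$, if we set $\pi_{n+2}=0$ then
$$ g_{k+1}\pi_{k+1}=e_k\pi_k,\qquad 0\le k\le n+1. \eqno(4.2)$$

\begin{theorem}
The numbers $\pi_0,\ldots,\pi_{n+1}$ are nonzero, $\Phi e$ is a nonzero multiple of $u_n$, and
$$ \Phi(\cS)=\spn\{u_{n-1},u_n,u_{n+1}\}. $$
\end{theorem}

{\it Proof:} By (4.2) we have $\cD\Phi s=\Phi Ts$, where
$$ (Ts)_k=h_ks_k+e_ks_{k+1}=(h_ks_k-h_{k-1}s_{k+1})+h_ns_{k+1}. \eqno(4.3)$$
Lemma 3.1 shows that $T$ maps $\cS$ into $\cS$. Since $e_{n+1}=0$, its matrix in the coordinates $s_{n-1},s_n,s_{n+1}$ is
$$ \left[\begin{matrix} h_{n-1}&e_{n-1}&0\\ 0&h_n&e_n\\ 0&0&h_{n+1}\end{matrix}\right]. $$
Therefore $\cS$ has a basis of eigenvectors of $T$, with the distinct eigenvalues $h_{n-1},h_n,h_{n+1}$.

The numbers $e_1,\ldots,e_n$ are nonzero by hypothesis. If $e_0$ were zero then $(Ts)_0=h_0s_0$ for every $s$, so $T-h_0I$ would not map $\cS$ onto $\cS$, and $h_0$ would be a fourth eigenvalue. Thus $\pi_0,\ldots,\pi_{n+1}$ are nonzero and $\Phi$ is injective on $\cS$.

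It follows that $\Phi$ sends the three eigenvectors of $T$ to nonzero eigenfunctions of $\cD$ with the same eigenvalues, that is, to nonzero multiples of $u_{n-1},u_n,u_{n+1}$. Finally, $e$ is a nonzero element of $\cS$ and $(Te)_k=(h_k+e_{k+1})e_k=h_ne_k$, so $e$ is an eigenvector for $h_n$. \eop

\section{Multiplication by $t$}

\begin{theorem}
Let $n\ge2$ and $g_1g_2\cdots g_{n+1}\ne0$. Then $t\,u_n$ is in the span of $u_{n-1},u_n,u_{n+1}$ if and only if $d_0,\ldots,d_{n+1}$ are the corresponding terms of an element of $\cS$.
\end{theorem}

{\it Proof:} From $t\,v_k=v_{k+1}+x_kv_k$, equation (4.2), and $g_0=0$ we obtain
$$ t\,\Phi e=\sum_{k=0}^{n+1}\bigl(g_{k+1}\pi_{k+1}v_{k+1}+x_ke_k\pi_kv_k\bigr)=\Phi r,\qquad r_k=g_k+x_ke_k. \eqno(5.1)$$
By Theorem 4.1, $t\,u_n$ is in the span if and only if $\Phi r$ is in $\Phi(\cS)$, that is, if and only if $r$ agrees with an element of $\cS$ for $0\le k\le n+1$. We may replace $r$ with $d$ in this condition, because
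$$ r_k-d_k=(x_{k-1}h_k-x_kh_{k-1})+h_nx_k-h_0x_{k-1},\qquad k\ge0, $$
and the right-hand side is in $\cS$ by Lemma 3.1. \eop

\section{The proof of Theorem 2.1}
It remains to express the condition on $d$ in terms of $g$.

\begin{lemma}
If $s$ is in $\cS$ and $s_0=0$, then the sequence $\tilde g_k=x_{k-1}(h_k-h_0)+s_k$ satisfies (2.2), (2.5), and (2.6), with $\tilde g$ in place of $g$.
\end{lemma}

{\it Proof:} Let $a$ and $b$ be in $\cS$ and put $p_k=a_kb_k$. Since $\Lambda a$ and $\Lambda b$ are constant, and by Lemma 3.1, we have modulo $\cS$
$$ (z-1)^2p_k\equiv(a_{k+1}+a_{k-1})(b_{k+1}+b_{k-1})\equiv p_{k+1}+2p_k+p_{k-1}. $$
Thus $p_{k+1}-(z^2-2z-1)p_k+p_{k-1}$ is in $\cS$. The characteristic polynomial of (2.2) is
$$ \bigl(t^2-(z^2-2z-1)t+1\bigr)\,(t^3-zt^2+zt-1), $$
so $p$ satisfies (2.2). As $\tilde g$ is the sum of two such products, it satisfies (2.2).

Adding a constant to $h$ changes neither $\tilde g$ nor the right-hand sides of (2.5) and (2.6), so we may suppose that $h_0=0$. By (2.1), every $f$ in $\cS$ with $f_0=0$ has
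$$ f_3=z(f_2-f_1),\qquad f_4=(z-1)\bigl(zf_2-(z+1)f_1\bigr). $$
Take $f=s+x_2h$ in the first formula and $f=s+x_3h$ in the second one. Since $s_j=\tilde g_j-x_{j-1}h_j$, we get
$$\begin{aligned}
\tilde g_3&=z\bigl(\tilde g_2+(x_2-x_1)h_2-\tilde g_1-(x_2-x_0)h_1\bigr),\\
\tilde g_4&=(z-1)\bigl(z(\tilde g_2+(x_3-x_1)h_2)-(z+1)(\tilde g_1+(x_3-x_0)h_1)\bigr).
\end{aligned}$$
These are (2.5) and (2.6), because $x_3=x_0+z(x_2-x_1)$. \eop

\medskip
{\it Proof of Theorem 2.1:} Let $s$ be the element of $\cS$ with initial terms $d_0,d_1,d_2$, and let $\tilde g$ be as in Lemma 6.1. The sequences $g$ and $\tilde g$ are solutions of the fifth-order equation (2.2) that agree for $k=0,1,2$. By the lemma, $g$ satisfies (2.5) and (2.6) if and only if they also agree for $k=3,4$, and hence for all $k\ge0$. This means that $d_k=s_k$ for all $k\ge0$, which by Theorem 5.1 is equivalent to the tridiagonality of $L$.

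Suppose now that (2.5) and (2.6) hold and that some $g_k$ may vanish. We still have $d_k=s_k$ for $k\ge0$. Replace $g_k$ with $g_k+\epsilon(h_k-h_0)$, which adds an element of $\cS$ to $d$. For $\epsilon$ outside a countable set the new terms are nonzero for all $k\ge1$, and the new $L$ is tridiagonal by Theorem 5.1. Since the $u_n$ are monic, (2.3) and (2.4) show that each entry of $L$ is a polynomial in $\epsilon$. Therefore $L$ is also tridiagonal for $\epsilon=0$. \eop

\section{Final remarks}
The proof gives slightly more than Theorem 2.1. When $g_k\ne0$ for $k\ge1$, equation (2.2) is a consequence of the tridiagonality of $L$ and need not be assumed. The necessity of (2.5) and (2.6) follows from the case $n=3$ of Theorem 5.1 alone, so it only requires $g_1g_2g_3g_4\ne0$. Some hypothesis of this kind is needed. If all the $g_k$ are zero then $L$ is bidiagonal, but for $z=3$ and $h_k=x_k=k^2$ the right-hand side of (2.5) equals $24$.

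If $X$ denotes multiplication by $t$, the method of \cite{T1} and \cite{T2} amounts to showing that $\cD$ commutes with
$$ \cD^2X-(z-1)\,\cD X\cD+X\cD^2-\gamma(\cD X+X\cD)-\varrho X $$
for suitable constants $\gamma$ and $\varrho$. This requires computing the entries of a commutator of degree four in the two bidiagonal matrices. One then needs a quadratic invariant of the sequence $h_k$, and a study of the zeros of an associated polynomial in two variables, to conclude that $L_{n,k}=0$ for $k\le n-2$. In our proof the one-line identity (3.1) and the matrix of order three in Section 4 take the place of all these computations, and they give the converse at the same time.

Theorem 4.1 also explains why the recurrence relation has three terms: three is the dimension of $\cS$. For the Askey scheme, where $z=3$, it says that the linear combinations of $u_{n-1},u_n,u_{n+1}$ are exactly the sums $\sum_k P(k)\,\pi_kv_k$ in which $P$ is a polynomial of degree at most two.

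\end{document}
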